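\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{\bf The Likelihood Equations as a\\ Linear Section of a Scroll}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ho\c sten, Khetan and Sturmfels bounds the maximum likelihood
degree of a complete intersection in terms of the degrees of its equations,
with equality for generic equations. A short proof is given that rests on the
theorems of B\'ezout and Bertini. The likelihood equations become linear on a
scroll, so the degree of that scroll bounds the number of their solutions.
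The argument also identifies all complete intersections that attain the bound.
\end{abstract}

\section{Introduction}

To fit an algebraic statistical model $V\subset\pp^n$ to a vector of counts
$u$, one maximizes the likelihood function of $u$ over the positive points of
$V$. For generic $u$, this function has a fixed number of complex critical
points, known as the {\em maximum likelihood (ML) degree} of $V$.
Ho\c sten, Khetan and Sturmfels \cite[Theorem 5]{HKS} computed the ML degree of
a generic complete intersection and showed that it bounds the ML degree of
every complete intersection of the same degrees. Our aim is to obtain both
statements from one elementary count.

The idea is already visible for a smooth conic $V=\{g=0\}$ in $\pp^2$.
With Lagrange multipliers $\lambda_0$ and $\lambda_1$, the critical points satisfy
$$ \lambda_0\, p_i \,+\, \lambda_1\, p_i \frac{\partial g}{\partial p_i}
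\,\,=\,\, u_i \qquad \hbox{for } i=0,1,2. $$
The left hand sides are linear in the nine products $\lambda_0p_i$ and
$\lambda_1p_ip_k$. As $p$ moves along the conic, these products sweep out a
ruled surface in $\pp^8$. If $f$ is a general quadric, then
$\lambda_1f(p)=0$ defines a hyperplane. It meets the surface in a copy of the
conic, where $\lambda_1=0$, and in four lines, where $f(p)=0$. The surface
therefore has degree $2+4=6$. Proportionality of the left hand sides to $u$
amounts to two linear equations, so the ML degree is at most six.

The proof in \cite{HKS} eliminates the multipliers. It shows that the
resulting determinantal variety has the expected codimension and is
Cohen--Macaulay, and then applies the Thom--Porteous--Giambelli formula.
The same proof appears in \cite[Theorem 1.10]{HS}. Special complete
intersections are treated separately, by a deformation argument from
\cite{CHKS}. The generic number can also be reached through logarithmic Chern
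classes and Euler characteristics \cite{CHKS,Huh}, or through mixed volumes
\cite{LNRW}. Related bounds for determinantal systems are derived by homotopy
methods in \cite{HSSV}. None of these tools is needed here.

Several of our ingredients come from earlier work. Linear sections were used to
bound the ML degree of linear models in \cite{CHKS} and of toric models in
\cite{ABB}. Gross and Rodriguez \cite[Proposition 4]{GR} keep the multipliers
and exclude boundary solutions in the way we do. For polynomial objective
functions, Lindberg, Monin and Rose \cite{LMR} study the Lagrange equations
on a projectivized sum of line bundles over a toric variety. Such bundles also
underlie the usual proof of the Porteous formula for maximal minors.
What we add is the observation that the likelihood equations are
{\em linear} in an explicit embedding of this bundle, whether or not $V$ is
generic or smooth.

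Section 2 sets up the Lagrange equations and states the two classical theorems
we use. In Section 3 we construct the scroll and find its degree, exactly as
for the conic. Section 4 contains the theorem and its proof.

\section{Critical Points and Multipliers}

Our varieties are complex and reduced, but they may be reducible. The degree
of a projective variety is the sum of the degrees of all its irreducible
components. Let $X$ be a projective variety of pure dimension $m$. Forms
$f_1,\ldots,f_k$ of positive degree are {\em transversal} to $X$ at a common
zero $p\in X$ if $X$ is smooth at $p$ and their differentials are linearly
independent on the tangent space $T_pX$.

\medskip\noindent
{\bf B\'ezout's Theorem} \cite[\S 8.4]{Ful}. The variety
$Y=X\cap\{f_1=\cdots=f_k=0\}$ satisfies
$\deg Y\le \deg X\cdot\prod_i\deg f_i$. Equality holds if $k\le m$ and the
forms are transversal to $X$ at some point of each component of $Y$.

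\medskip\noindent
{\bf Bertini's Theorem} \cite[\S III.10]{Har}.
(a) A generic form $f$ of given degree is transversal to $X$ at all of its
zeros in the smooth locus of $X$, and these zeros are dense in $X\cap\{f=0\}$.
(b) Let $\pi$ be a morphism to $\pp^n$ from a quasi-projective variety of pure
dimension $n$. Its generic fibers are finite (possibly empty) and have constant
cardinality. They consist of smooth points at which $d\pi$ is invertible.

\medskip

Let $g_1,\ldots,g_r$ be forms in $p_0,\ldots,p_n$ of positive degrees
$d_1,\ldots,d_r$. We assume that their zero set $V\subset\pp^n$ has codimension
$r\le n$, so $V$ has pure dimension $n-r$. We also set
$$ g_0=p_0+\cdots+p_n, \qquad d_0=1, \qquad u_+=u_0+\cdots+u_n .$$
As in \cite{HKS}, the regular points of $V$ are those where
$dg_1,\ldots,dg_r$ are linearly independent. When the $g_j$ generate the ideal
of $V$, these are its smooth points. The likelihood function
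$L=p_0^{u_0}\cdots p_n^{u_n}/g_0^{u_+}$ has logarithmic differential
$$ d\log L\,\,=\,\,\sum_{i=0}^n\Bigl(\frac{u_i}{p_i}-\frac{u_+}{g_0}\Bigr)dp_i .$$
This makes sense for all $u\in\cc^{n+1}$. Since integer points are Zariski
dense, statements about generic complex data or coefficients apply to generic
integer or real ones as well.

\begin{df}
Write $\U$ for the set of regular points of $V$ with $p_0\cdots p_n\,g_0\ne0$,
and $Z_u$ for the set of points $p\in\U$ such that $d\log L$ vanishes on $T_pV$.
The {\em ML degree} of $V$ is the cardinality of $Z_u$ for generic $u$.
\end{df}

That this number is finite and well defined will follow from the proof of
Theorem \ref{main}. Consider the $(r+1)\times(n+1)$-matrix
$$ \tilde J(p)\,\,=\,\,
\Bigl(\,p_i\,\frac{\partial g_j}{\partial p_i}\,\Bigr)_{0\le j\le r,\,\,0\le i\le n}. $$
Row $j$ consists of forms of degree $d_j$, and row $0$ is $p$ itself. By Euler's
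relation, row $j$ sums to $d_jg_j(p)$. Thus, for $p\in V$ and
$\lambda=(\lambda_0,\ldots,\lambda_r)\in\cc^{r+1}$,
\begin{equation}\label{euler}
\lambda\tilde J(p)=u \qquad\hbox{implies}\qquad \lambda_0\,g_0(p)=u_+ .
\end{equation}
The following version of Lagrange's criterion is \cite[Proposition 2]{HKS}.

\begin{prop}\label{lagrange}
Let $p\in\U$. The system $\lambda\tilde J(p)=u$ has exactly one solution
$\lambda$ if $p\in Z_u$, and it has no solution otherwise.
\end{prop}

\begin{proof}
By (\ref{euler}) we must take $\lambda_0=u_+/g_0(p)$. After dividing the $i$-th
equation by $p_i$, the system then reads $d\log L=\sum_{j=1}^r\lambda_j\,dg_j$
at $p$. The differentials $dg_1,\ldots,dg_r$ are independent at $p$, and their
common kernel is the tangent space to the cone over $V$. This proves both claims.
\end{proof}

Genericity of the $g_j$ enters only through the next statement.

\begin{prop}\label{rank}
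If $g_1,\ldots,g_r$ are generic, then $\tilde J(p)$ has rank $r+1$ at every
point $p\in V$.
\end{prop}

\begin{proof}
Consider the finitely many subspaces $F\subseteq\cc^{n+1}$ defined by the
vanishing of a subset of $\{p_0,\ldots,p_n,g_0\}$. We apply Bertini (a) $r$
times to each of them. This shows that $dg_1,\ldots,dg_r$ are independent on
$F$ at every point of $V$ that lies in $F$.

Now let $p\in V$ and $\lambda\tilde J(p)=0$, and take the smallest $F$ containing
$p$. The covector $\sum_{j=0}^r\lambda_j\,dg_j(p)$ involves only those $dp_i$
for which $p_i=0$, so it vanishes on $F$. Its term $\lambda_0\,dg_0$ also
vanishes on $F$, because (\ref{euler}) gives $\lambda_0=0$ or $g_0(p)=0$.
Hence $\lambda_1=\cdots=\lambda_r=0$. What remains is $\lambda_0\,p=0$, and so
$\lambda=0$.
\end{proof}

\section{Scrolls over a Projective Variety}

Let $\pp^N$ be the projective space with one coordinate $x_{j,a}$ for each
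$j\in\{0,\ldots,r\}$ and each monomial $p^a$ of degree $d_j$. For nonzero vectors
$p\in\cc^{n+1}$ and $\lambda\in\cc^{r+1}$, let $[p,\lambda]\in\pp^N$ be the point
with coordinates
$$ x_{j,a}\,\,=\,\,\lambda_j\,p^a .$$
In these coordinates, {\em $\lambda_jf(p)$ is a linear form whenever $f$ is a
form of degree $d_j$}.

\begin{df}
Let $X\subset\pp^n$ be a projective variety of pure dimension $m$, and let
$0\le s\le r$. The {\em scroll} $S_s(X)$ is the set of points $[p,\lambda]$ with
$p\in X$ and $\lambda_j=0$ for all $j>s$. We put $S_{-1}(X)=\emptyset$.
\end{df}

The scroll is closed in $\pp^N$, as it is the projection of the subvariety of
$X\times\pp^N$ given by $x_{j,a}\,p^b=x_{j,b}\,p^a$ for $j\le s$ and $x_{j,a}=0$
for $j>s$. Any nonzero block $(x_{j,a})_a$ is a Veronese image of $p$, so
$[p,\lambda]\mapsto p$ is a morphism from $S_s(X)$ to $X$. On the chart $X_i$ of
$X$ where $p_i=1$, we recover $\lambda_j$ as the coordinate
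$\lambda_jp_i^{d_j}$. Hence the part of $S_s(X)$ over $X_i$ is isomorphic to
$X_i\times\pp^s$. In particular, $S_s(X)$ has pure dimension $m+s$.

Let $h_m(d_0,\ldots,d_s)$ be the sum of all monomials of degree $m$ in
$d_0,\ldots,d_s$. The next formula is classical: it gives a Segre class of a
sum of line bundles \cite[Chapter 3]{Ful}. We prove it directly.

\begin{prop}\label{scroll}
The scroll $S_s(X)$ has degree $\,h_m(d_0,\ldots,d_s)\cdot\deg X$.
\end{prop}

\begin{proof}
We use induction on $m+s$. If $m=0$, then the scroll consists of $\deg X$
disjoint linear spaces. Suppose $m>0$, choose a generic form $f$ of degree
$d_s$, and set $X'=X\cap\{f=0\}$. By Bertini (a) and B\'ezout, $X'$ has pure
dimension $m-1$ and degree $d_s\deg X$. The hyperplane $\lambda_sf(p)=0$ cuts
the scroll in
$$ S_{s-1}(X)\,\cup\,S_s(X'). $$
At a general point of any component of either piece, $X$ is smooth at $p$,
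exactly one of the factors $\lambda_s$ and $f(p)$ vanishes, and that factor has
nonzero differential on the chart $X_i\times\pp^s$. So the two pieces share no
component, and the hyperplane is transversal to $S_s(X)$ at such points.
B\'ezout and the induction hypothesis give
$$ \deg S_s(X)\,\,=\,\,
\bigl(\,h_m(d_0,\ldots,d_{s-1})+d_s\,h_{m-1}(d_0,\ldots,d_s)\,\bigr)\cdot\deg X, $$
where the first summand is zero for $s=0$. The two summands collect the
monomials of $h_m(d_0,\ldots,d_s)$ without and with the factor $d_s$.
\end{proof}

\section{The ML Degree of a Complete Intersection}

We return to the model $V=\{g_1=\cdots=g_r=0\}$. Since $d_0=1$, the constant
that appears in \cite{HKS} is
$$ D\,\,=\sum_{i_1+\cdots+i_r\le n-r}\!\! d_1^{i_1}\cdots d_r^{i_r}
\,\,=\,\,h_{n-r}(d_0,d_1,\ldots,d_r). $$
Here is \cite[Theorem 5]{HKS}, together with a criterion for equality.

\begin{thm}\label{main}
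The ML degree of $\,V$ is at most $D\,d_1\cdots d_r$. It equals this number if
and only if $\tilde J(p)$ has rank $r+1$ for all $p\in V$. In particular,
equality holds for generic $g_1,\ldots,g_r$.
\end{thm}

For a hypersurface of degree $d$ the bound is $d+d^2+\cdots+d^n$, which
specializes to the count $2+4$ in the Introduction. For a linear space it is
$\binom{n}{r}$, the number of monomials of degree $n-r$ in $r+1$ variables.

\begin{proof}[Proof of Theorem \ref{main}]
The scroll $S=S_r(V)$ has pure dimension $n$, and its degree is $D\cdot\deg V$
by Proposition \ref{scroll}. The entries $\ell_0,\ldots,\ell_n$ of the vector
$\lambda\tilde J(p)$ are linear forms on $\pp^N$. Set
$B=S\cap\{\ell_0=\cdots=\ell_n=0\}$. This variety is empty precisely when
$\tilde J$ has rank $r+1$ everywhere on $V$. Consider the linear projection
$$ \pi=(\ell_0:\cdots:\ell_n)\,:\,\,S\setminus B\,\longrightarrow\,\pp^n .$$
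Let $u$ be generic; in particular, $u_0\cdots u_n\,u_+\ne0$. By Proposition
\ref{lagrange}, the points of $Z_u$ are in bijection with the points of
$\pi^{-1}(u)$ that lie over $\U$. Bertini (b), applied to $\pi$ and to its
restriction over $\U$, shows that $\pi^{-1}(u)$ is finite and that $\#Z_u$ does
not depend on $u$.

The $n$ linear forms $u_0\ell_i-u_i\ell_0$ cut $S$ in the disjoint union of
$\pi^{-1}(u)$ and $B$. Applying B\'ezout to these forms on $S$, and to
$g_1,\ldots,g_r$ on $\pp^n$, we obtain
\begin{equation}\label{chain}
\#Z_u+\deg B\,\,\le\,\,\#\pi^{-1}(u)+\deg B\,\,\le\,\,D\cdot\deg V
\,\,\le\,\,D\,d_1\cdots d_r .
\end{equation}
This proves the upper bound, and it shows that the bound is strict if
$B\ne\emptyset$.

Now suppose $B=\emptyset$. Then the rows of $\tilde J(p)$ are independent for all
$p\in V$, so every point of $V$ is regular. We check that the three
inequalities in (\ref{chain}) are equalities.

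For the first, let $[p,\lambda]\in\pi^{-1}(u)$, with $\lambda$ scaled so that
$\lambda\tilde J(p)=u$. Column $i$ of $\tilde J$ is divisible by $p_i$, so
$u_i\ne0$ forces $p_i\ne0$. By (\ref{euler}), $u_+\ne0$ forces $g_0(p)\ne0$.
Hence $p\in\U$.

For the second, Bertini (b) says that $S$ is smooth and $d\pi$ is invertible at
each point of $\pi^{-1}(u)$. In other words, the functions
$\ell_1/\ell_0,\ldots,\ell_n/\ell_0$ have independent differentials there.
So the forms $u_0\ell_i-u_i\ell_0$ are transversal to $S$ at all their common
zeros, and we are in the equality case of B\'ezout.

The third is also the equality case of B\'ezout, since every point of $V$ is
regular. Finally, Proposition \ref{rank} shows that $B=\emptyset$ for generic
$g_1,\ldots,g_r$.
\end{proof}

According to (\ref{chain}), the ML degree falls short of its generic value by
at least $\deg B$. In the following two models this accounts for the entire drop.

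\begin{ex}
The circle in \cite[Example 4]{HKS} is defined by
$g_1=2(p_0^2+p_1^2+p_2^2)-g_0^2$. Its matrix $\tilde J(p)$ has rank one exactly
when the nonzero coordinates of $p$ are all equal. On the circle this happens
at $(0:1:1)$, $(1:0:1)$ and $(1:1:0)$. Thus $\deg B=3$, and (\ref{chain}) gives
the bound $6-3=3$. This is the ML degree found in \cite{HKS}. \qed
\end{ex}

\begin{ex}
For the Fermat cubic $p_0^3+p_1^3+p_2^3+p_3^3=0$, the rank drops exactly when
the nonzero coordinates of $p$ agree up to sign. The surface has six such points
of type $(1:-1:0:0)$ and three of type $(1:1:-1:-1)$. Our bound is
$39-9=30$, which is the ML degree reported in \cite[\S 3]{GR}. \qed
\end{ex}

\end{document}
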